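# A short proof that no-regret queueing networks are stable at half capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Hu and Lin proved that a multi-layer network of selfish no-regret queues, with utilities and priorities based on queue lengths, is strongly stable if it has a factor of two of spare capacity. We give a short, self-contained proof. The same two elementary lemmas also prove their theorem for bipartite networks with oldest-packet priority, which contains the theorem of Gaitonde and Tardos. In both cases we assume less about the learners and obtain exponential tails for the queue lengths.

## 1. Introduction

### Previous results

Gaitonde and Tardos [2] studied queues that compete for servers in a complete bipartite graph, where each server favours the oldest packet. They proved that no-regret queues are *strongly stable* if a central scheduler could handle twice the arrival rates. Strong stability means that every moment of the total queue length is bounded uniformly in time.

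Fu, Hu and Lin [1] extended this to all bipartite graphs [1, Theorem 3.4]. Their main theorem [1, Theorem 4.6] covers all directed acyclic networks, with utilities and priorities based on queue lengths. (We use the numbering of the arXiv version.)

Both proofs in [1] follow the framework of [2]. Each uses seven lemmas, a high-probability event built from concentration inequalities, and the moment theorem of Pemantle and Rosenthal [3]. In the bipartite case, two of the lemmas are imported from [2].

I know of no simpler proof of either theorem. Related work treats cooperative algorithms [4, 5] or servers with buffers [6, 7]. The most recent of these papers [7] still uses concentration and [3].

### What is new

We prove both theorems from first principles and strengthen them. In the table, $\beta$ is the capacity slack, $\delta$ is the probability that a learner's regret bound fails, $N$ is the number of nodes, and $n$ is the number of sources.

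| | Fu, Hu and Lin | This paper |
|---|---|---|
| Conclusion | all moments bounded | an exponential moment bounded |
| $\delta$, multi-layer | $\beta\mu_{\min}/(96N^2)$ | any $\delta<\beta$ |
| $\delta$, bipartite | $\beta/(128n)$ | any $\delta<\beta$ |
| Regret in $w$ steps, multi-layer | $o(w)$ | $o(w)$ times the payoff range |

The simplification comes from one change. All the proofs compare the learners with a matching over a window of time. In [1, 2], the comparison depends on which packets survive to the *end* of the window, so it depends on the randomness inside the window. Those proofs therefore control all servers, arrivals and learners at once. They then bound the damage when this control fails, and relate the surviving packets back to the initial state.

We choose the matching at the *start* of the window and take expectations one edge at a time. Rewards are nonnegative, so a learner's failure forfeits only the contribution of its own edge. No global good event or Chernoff bound is needed. A short calculation, given in full, replaces [3].

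Section 6 derives the capacity condition directly from centralized stability, without the flow programs and Farkas' lemma used in [1]. We do not treat the separate result of [1] on patient queues.

### Credit for the ingredients

The observation that a server either does useful work or offers a profitable deviation is from [2], as is the deferred sampling of arrival gaps. Summing this observation along a matching is from [1].

Quadratic drift for backpressure is due to Tassiulas and Ephremides [8], and its use with approximately optimal schedules appears in [9]. Freezing weights over a window is a standard device; see, for example, [5]. Lemma 2 is a form of Hajek's drift bound [10], with the passage from a square to its root used in [11]. Learning with payoffs that scale with queue lengths appears in the centralized setting in [12].

## 2. Model and theorems

The network is a directed acyclic graph with $N$ nodes. Nodes without incoming edges are *sources*, with arrival rates $\lambda_i\in(0,1)$. The other nodes are *servers*, with rates $\mu_j\in[0,1]$. Servers without outgoing edges are *terminals*.

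Let $Q_t^i$ be the number of packets at node $i$ at the start of step $t$. Initially $Q_0=0$, and terminals always have empty queues. Each step runs as follows.

1. Each nonempty node may send its oldest packet to one out-neighbour.
2. Each server that receives requests selects one by a priority rule, breaking ties arbitrarily.
3. Each server $j$ is *on* with probability $\mu_j$. If it is on, its selected packet is *transferred*: the packet joins $j$'s queue, or leaves the system if $j$ is a terminal. All other packets stay with their senders.
4. Each source $i$ receives a new packet with probability $\lambda_i$.

The coins in steps 3 and 4 are independent of each other and of everything earlier. Call the system *exponentially stable* if
$$\sup_t \mathbb E\exp\Big(\theta\sum_i Q_t^i\Big)<\infty\quad\text{for some }\theta>0.$$
This implies strong stability.

**Regret.** Divide time into *windows* $[t,t+w)$, where $t=0,w,2w,\dots$. Let $u_s^i$ be the utility of node $i$ in step $s$. Let $u_s^i(j)$ be what it would have earned by sending to $j$, with the state, the other requests and the coins unchanged. Its regret in a window is
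$$R_i=\max_{j:\,i\to j}\sum_s u_s^i(j)-\sum_s u_s^i .$$
We write $\mathbb P_t$ and $\mathbb E_t$ for conditioning on the history at the start of the window. Regret guarantees are conditional on this history, as they are in the drift arguments of [1, 2].

A *matching* is a set of edges with distinct tails and distinct heads; [1] calls this a vertex-disjoint path set. The norm $\|\cdot\|$ is Euclidean. Throughout, fix $0<\delta<\beta<1$ and a nonnegative function $\varphi(w)=o(w)$.

### The queue-length model

Servers favour the longest queue. A transfer from $i$ to $j$ in step $s$ earns node $i$ the utility $Q_s^i-Q_s^j$. A node with no transfer earns $0$. As in [1, Sections 1 and 4.2.2], a node never sends to a queue longer than its own, so all earned utilities are nonnegative. The proof of [1, Lemma 4.9] relies on the same convention.

A *weight vector* is a nonnegative vector $\alpha$, indexed by the nodes, that vanishes on terminals. Put
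$$F(\alpha)=\max_{\text{matchings }M}\ \sum_{(i,j)\in M}\mu_j(\alpha_i-\alpha_j).$$
Assumption 4.5 of [1] is
$$2\sum_{\text{sources }i}\lambda_i\alpha_i<(1-\beta)F(\alpha)\quad\text{for every weight vector }\alpha\ne0.\tag{A}$$

**Theorem 1.** *Assume (A), and let $w$ be sufficiently large. Suppose that in every window, every non-terminal node $i$ satisfies*
$$\mathbb P_t\big[R_i\le\varphi(w)(\|Q_t\|+w)\big]\ge1-\delta .$$
*Then the queue-length model is exponentially stable.*

Theorem 4.6 of [1] assumes the stronger bound $R_i\le\varphi(w)$, for all windows of all lengths and with a particular $\delta<\beta$. It is therefore a special case. Our extra factor bounds the payoffs in the window. The guarantees of standard learning algorithms scale with such a bound.

### The age model

Here every server is a terminal. Servers favour the oldest packet, and each transfer earns its sender utility $1$. As in [1, 2], the history records the age of the packet at the head of each queue, but nothing about the packets behind it. All decisions depend only on this history and on independent randomness.

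Write $\lambda(S)=\sum_{i\in S}\lambda_i$ and $\mu(M)=\sum_{(i,j)\in M}\mu_j$. Assumption 3.3 of [1] says that every nonempty set $S$ of sources has a matching $M$ with tails in $S$ such that
$$2\lambda(S)<(1-\beta)\mu(M).\tag{B}$$

**Theorem 2.** *Assume (B), and let $w$ be sufficiently large. Suppose that in every window, every source $i$ satisfies $\mathbb P_t[R_i\le\varphi(w)]\ge1-\delta$. Then the age model is exponentially stable.*

In both theorems, the threshold for $w$ depends only on the network, $\beta$, $\delta$ and $\varphi$. Below, $O(1)$ denotes a bound that may depend on these and on $w$, but not on the time or the history. We also put
$$\varepsilon(w)=N\big(\sqrt w+\varphi(w)\big)=o(w).$$

## 3. Two lemmas

Fix a window, and let $K_j$ be the number of its steps in which server $j$ is on. Suppose each transfer in the window is assigned a nonnegative *reward*. Let $W$ be the total reward. Let $\mathrm{Out}_i$ and $\mathrm{In}_j$ be the total rewards of the transfers out of $i$ and into $j$.

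**Lemma 1.** *Let a matching $M$ and numbers $g_{ij},r,p\ge0$ be determined at the start of the window. Suppose that for each $(i,j)\in M$, the inequality*
$$\mathrm{Out}_i+\mathrm{In}_j\ge g_{ij}K_j-r\tag{1}$$
*holds with $\mathbb P_t$-probability at least $1-p$. Then*
$$2\,\mathbb E_tW\ge\sum_{(i,j)\in M}\Big((1-p)\,w\mu_jg_{ij}-\sqrt w\,g_{ij}-r\Big).$$

*Proof.* Fix an edge of $M$, and let $I$ be the indicator of (1). Since rewards are nonnegative, we always have
$$\mathrm{Out}_i+\mathrm{In}_j\ \ge\ I\,g_{ij}K_j-r\ \ge\ g_{ij}\big(I\,w\mu_j-|K_j-w\mu_j|\big)-r .$$
The binomial variable $K_j$ has mean $w\mu_j$ and variance at most $w$, so $\mathbb E_t|K_j-w\mu_j|\le\sqrt w$. Take expectations and sum over $M$. On the left, each transfer is counted at most twice, once at its sender and once at its receiver. ∎

**Lemma 2.** *Let $Z_0=0,Z_1,Z_2,\dots$ be nonnegative and adapted to a filtration $(\mathcal H_\ell)$. Suppose that for some $a,b>0$ and all $\ell$,*
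$$\mathbb E\big[e^{a|Z_{\ell+1}-Z_\ell|}\mid\mathcal H_\ell\big]\le b,\qquad \mathbb E\big[Z_{\ell+1}^2-Z_\ell^2\mid\mathcal H_\ell\big]\le b-Z_\ell .$$
*Then $\sup_\ell\mathbb E e^{\theta Z_\ell}<\infty$ for some $\theta>0$.*

*Proof.* Put $Y=Z_{\ell+1}-Z_\ell$ and $\theta=\min\{1,a,a^2/(8b)\}$. Comparing power series gives
$$e^{\theta Y}\le1+\theta Y+(\theta/a)^2e^{a|Y|}.$$
Suppose $Z_\ell\ge2b$. Since $2Z_\ell Y\le Z_{\ell+1}^2-Z_\ell^2$, we have $\mathbb E[Y\mid\mathcal H_\ell]\le-1/4$, and so $\mathbb E[e^{\theta Y}\mid\mathcal H_\ell]\le1-\theta/8$. If instead $Z_\ell<2b$, then $\mathbb E[e^{\theta Z_{\ell+1}}\mid\mathcal H_\ell]\le be^{2\theta b}$. Hence
$$\mathbb Ee^{\theta Z_{\ell+1}}\le(1-\theta/8)\,\mathbb Ee^{\theta Z_\ell}+be^{2\theta b},$$
and the claim follows by induction. ∎

## 4. Proof of Theorem 1

Fix a window and put $q=Q_t$. Let the reward of a transfer be the utility it earns. Each queue length changes by at most one per step. So throughout the window, $Q_s^i-Q_s^j$ is within $2w$ of $q_i-q_j$.

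**Rewards drain the potential.** Let $\Delta=Q_{t+w}-q$, so that $\|\Delta\|^2\le Nw^2$. An arrival at $i$ adds $q_i$ to $\langle q,\Delta\rangle$. A transfer from $i$ to $j$ subtracts $q_i-q_j$, which is within $2w$ of its reward. There are at most $Nw$ transfers. Expanding $\|q+\Delta\|^2$ and using (A) gives
$$\begin{aligned}\mathbb E_t\|Q_{t+w}\|^2-\|q\|^2&\le2w\sum_{\text{sources }i}\lambda_iq_i-2\,\mathbb E_tW+5Nw^2\\&\le(1-\beta)wF(q)-2\,\mathbb E_tW+5Nw^2.\end{aligned}\tag{2}$$

**Low regret forces large rewards.** Let $M$ be a matching that attains $F(q)$, and put $g_{ij}=(q_i-q_j-2w)_+$. Consider an edge $(i,j)\in M$ with $g_{ij}>0$. Then $Q_s^i-Q_s^j\ge g_{ij}>0$ throughout the window. In each step in which $j$ is on, one of two things happens.

- Server $j$ takes a packet from a queue at least as long as $i$'s. This transfer has reward at least $g_{ij}$.
- No such queue sends to $j$. Then $i$ would have earned at least $g_{ij}$ by sending to $j$.

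Rewards and the utilities $u_s^i(j)$ are nonnegative in every step. Therefore
$$g_{ij}K_j\le\mathrm{In}_j+\sum_su_s^i(j)\le\mathrm{In}_j+\mathrm{Out}_i+R_i .$$
So (1) holds with probability at least $1-\delta$, where $r=\varphi(w)(\|q\|+w)$. If $g_{ij}=0$, then (1) always holds. Since $q_i-q_j-2w\le g_{ij}\le\|q\|$ and $|M|\le N$, Lemma 1 gives
$$2\,\mathbb E_tW\ge(1-\delta)wF(q)-\varepsilon(w)\|q\|-O(1).\tag{3}$$

**Conclusion.** The function $F$ is continuous and positively homogeneous, and by (A) it is positive on nonzero weight vectors. By compactness, there is a $\kappa>0$ with $F(\alpha)\ge\kappa\|\alpha\|$ for all weight vectors $\alpha$. Take $w$ so large that $(\beta-\delta)\kappa w-\varepsilon(w)\ge1$. Then (2) and (3) give
$$\mathbb E_t\|Q_{t+w}\|^2-\|Q_t\|^2\le O(1)-\|Q_t\| .$$
Lemma 2 now applies to $Z_\ell=\|Q_{\ell w}\|$, whose increments are at most $\sqrt N w$ in absolute value. During the window that starts at $\ell w$, the total queue length is at most $\sqrt N Z_\ell+Nw$. This proves exponential stability. ∎

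## 5. Proof of Theorem 2

A packet that arrives in step $s'$ has age $s-s'$ at time $s>s'$. Let $T_s^i$ be the age of the oldest packet at source $i$, or $0$ if the source is empty. Then $Q_s^i\le T_s^i$. We will apply Lemma 2 to
$$Z_\ell=\Big(\sum_i\lambda_i(T_{\ell w}^i)^2\Big)^{1/2}.$$
Fix the window that starts at $t=\ell w$. Put $x_i=T_t^i$, and let $L_i\le w$ be the number of packets that leave $i$ in the window.

**Departures drain the potential.** For a source with $x_i>0$, number its present and future packets $1,2,\dots$, starting at the head. Let $G_{i,h}$ be the gap between the arrival times of packets $h$ and $h+1$. The history has not examined these gaps, so under $\mathbb P_t$ they are independent geometric variables with mean $1/\lambda_i$. We have
$$T_{t+w}^i=(x_i+w-S_i)_+,\qquad\text{where } S_i=\sum_{h=1}^wG_{i,h}\mathbf 1\{L_i\ge h\}.$$
Nothing observed before packet $h$ leaves depends on $G_{i,h}$. Hence the event $\{L_i\ge h\}$ is independent of $G_{i,h}$, and $\lambda_i\mathbb E_tS_i=\mathbb E_tL_i$. For a source with $x_i=0$, the age stays at most $w$.

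Put
$$D=w+\sum_{i:\,x_i>0}\ \sum_{h=1}^wG_{i,h}.$$
Then $|T_s^i-x_i|\le D$ for all $i$ and all $s\in[t,t+w]$, so $|Z_{\ell+1}-Z_\ell|\le\sqrt N D$. Also, $D-w$ is a sum of at most $Nw$ independent geometric variables, so $\mathbb E_te^{cD}=O(1)$ for a fixed $c>0$. This gives the first hypothesis of Lemma 2.

Relabel the sources so that $x_1\ge\dots\ge x_n$, and set $x_{n+1}=0$. Put
$$d_k=x_k-x_{k+1},\qquad [k]=\{1,\dots,k\},\qquad W_k=L_1+\dots+L_k .$$
Expanding the squares and summing by parts gives
$$\begin{aligned}\mathbb E_tZ_{\ell+1}^2-Z_\ell^2&\le2\sum_ix_i\big(w\lambda_i-\mathbb E_tL_i\big)+O(1)\\&=\sum_kd_k\big(2w\lambda([k])-2\,\mathbb E_tW_k\big)+O(1).\end{aligned}\tag{4}$$

**Low regret forces many departures.** Fix $k$ with $d_k>0$, and let $M$ be the matching that (B) provides for $[k]$. Give reward $1$ to transfers out of $[k]$ and reward $0$ to all others. The total reward is $W_k$.

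Suppose $2D<d_k$. Then, throughout the window, the sources in $[k]$ are nonempty and have strict priority over all other sources. Let $(i,j)\in M$. Whenever $j$ is on, either it takes a packet from $[k]$, or $i$ would have succeeded by sending to $j$. Thus
$$K_j\le\mathrm{In}_j+\mathrm{Out}_i+R_i .$$

By Markov's inequality, $\mathbb P_t[2D\ge d_k]\le2\,\mathbb E_tD/d_k$. So Lemma 1 applies with $g_{ij}=1$, $r=\varphi(w)$ and $p=\delta+2\,\mathbb E_tD/d_k$. It gives
$$2\,\mathbb E_tW_k\ge(1-\delta)w\mu(M)-\varepsilon(w)-O(1)/d_k .\tag{5}$$

**Conclusion.** By (B), we have $2\lambda([k])<(1-\beta)\mu(M)$, and in particular $\mu(M)\ge\lambda_{\min}$. Take $w$ so large that $(\beta-\delta)\lambda_{\min}w-\varepsilon(w)\ge N$. By (5), the $k$-th term in the last sum of (4) is at most $O(1)-Nd_k$. This also holds when $d_k=0$. Since $\sum_kd_k=x_1$ and $Z_\ell\le Nx_1$,
$$\mathbb E_tZ_{\ell+1}^2-Z_\ell^2\le O(1)-Z_\ell .$$
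Lemma 2 applies. During the window, the total queue length is at most $N(Z_\ell/\sqrt{\lambda_{\min}}+w)$. This proves exponential stability. ∎

## 6. The comparison with a central scheduler

It remains to connect (A) and (B) with the factor of two.

**Proposition 3.** *Suppose that all $\mu_j>0$ and all $2\lambda_i<1$, and that some centralized policy is strongly stable at arrival rates $2\lambda$. Then (A) holds for some $\beta\in(0,1)$. In a bipartite network, so does (B).*

*Proof.* Let $\alpha\ne0$ be a weight vector. A path from a node of positive weight to a terminal contains an edge along which $\alpha$ decreases. Hence $F(\alpha)>0$.

Run the centralized policy at rates $2\lambda$, and let $A_i(t)$ count the arrivals at source $i$ before time $t$. Condition on the entire arrival sequence. In each step, the selected requests form a matching, chosen before that step's server coins are tossed. So transfers reduce $\langle\alpha,Q\rangle$ by at most $F(\alpha)$ per step in conditional expectation. Since $\langle\alpha,Q_t\rangle\ge0$, it follows that
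$$\mathbb E\langle\alpha,Q_t\rangle\ge\mathbb E\Big(\sum_{\text{sources }i}\alpha_iA_i(t)-tF(\alpha)\Big)_+ .$$

Suppose $F(\alpha)\le2\sum_i\lambda_i\alpha_i$. Then some source has positive weight, and by the central limit theorem the right side is $\Omega(\sqrt t)$. This contradicts stability.

So the continuous function $2\sum_i\lambda_i\alpha_i/F(\alpha)$ is less than $1$ on the compact set of unit weight vectors. Its maximum there is less than $1-\beta$ for some $\beta\in(0,1)$, which is (A). In a bipartite network, taking $\alpha$ to be the indicator of $S$ gives (B). ∎

Thus, in either model, a network that a central scheduler can stabilize at twice its arrival rates is exponentially stable under no-regret learning with any failure probability $\delta<\beta$.
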